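\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Determining a tame wave speed and an unknown nonnegative source from one boundary measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Photoacoustic and thermoacoustic tomography lead to the problem of finding both the initial pressure $f$ and the sound speed $c$ from the boundary trace of a single wave. We prove that in the plane, and in every even dimension, this trace determines both unknowns when $f$ is any nonzero nonnegative function and $c$ ranges over the $C^2$ speeds definable in an o-minimal structure. This class contains all speeds formed from finitely many standard smooth bump functions or $C^2$ splines, with amplitudes of either sign. No smallness, monotonicity, convexity, non-trapping or decay condition is imposed. More generally, suppose that two different bounded speeds produce the same trace and are $C^2$ near the outer boundary of the support of their difference. Then the difference must change sign near every point of a subset of that boundary of positive $(n-1)$-dimensional measure. In three dimensions we obtain the same conclusions when one speed is constant or the source is external.
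\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^n$, $n\geq 2$, be a bounded Lipschitz domain, and let $u$ solve
\begin{eqnarray}\label{waveEq}
\left\{ \begin{array}{ll}
u_{tt}-c^2\Delta u=0 &\text{in } \R^n \times \R_{+}\\
u(x,0)=f(x), \ \ u_t(x,0)=0 &\text{for } x\in \R^n.
\end{array} \right.
\end{eqnarray}
By a \emph{wave speed} we mean a positive function $c$ with $c,c^{-1}\in L^\infty(\R^n)$ and $\supp(c-1)\subset\subset\Omega$. By a \emph{source} we mean a real function $f\in L^2(\R^n)$ with $\supp f\subset\subset\Omega$. The question is whether the pair $(f,c)$ is determined by
\[\Lambda_{f,c}=u|_{\partial\Omega\times\R_+}.\]
Here the trace is understood as the time derivative of the trace of $\int_0^t u\,dt'$, which is continuous in $t$ with values in $H^1(\R^n)$. In photoacoustic and thermoacoustic tomography $f$ is the pressure created by absorbed radiation, so it is nonnegative. The case $n=2$ describes integrating line detectors \cite{BBGHP} when the speed does not vary along the detectors.

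For a known smooth speed the recovery of $f$ is well understood \cite{SU1}. For a known nondegenerate source, $c$ can be recovered under a convex foliation condition \cite{SU2}. When both are unknown the linearized problem is unstable \cite{SU3}, and the uniqueness theorems in dimension $n\geq2$ require a special structure. Finch and Hickmann \cite{FH} treated radial speeds by relating the problem to transmission eigenvalues. Liu and Uhlmann \cite{LU} introduced a low frequency expansion, and recovered a constant speed together with a source independent of one variable. Knox and Moradifam \cite{KM} proved that if $\Lambda_{f_1,c_1}=\Lambda_{f_2,c_2}$ and $\int c_1^{-2}f_1\neq0$, then $c_2^{-2}-c_1^{-2}$ is orthogonal to harmonic functions. They conjectured that $\Lambda_{f,c}$ determines $(f,c)$ in general, and suggested using the higher terms of the expansion.

Kian and Uhlmann \cite{KU} later obtained uniqueness, under exponential decay of the local energy, when $c_1-c_2$ has one sign on each of finitely many disjoint compact sets and vanishes elsewhere. Kian and Liu \cite{KL} treated piecewise constant speeds whose inclusions are built from balls. Other recent theorems couple the two unknowns, through a constitutive relation \cite{M} or a product form for $f/c^2$ \cite{CJLTZ}. None of these results covers, for example, the family
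\begin{equation}\label{bumps}
c(x)=1+\sum_{i=1}^N \lambda_i\, \chi\Big(\frac{x-x_i}{r_i}\Big),\qquad \chi(x)=\begin{cases}e^{-1/(1-|x|^2)} & |x|<1,\\ 0& |x|\geq1,\end{cases}
\end{equation}
with overlapping bumps of both signs and a general source.

In this paper we prove the conjecture of \cite{KM} in even dimensions, for all nonnegative sources and for a class of speeds restricted only by a regularity and non-oscillation condition. Two definitions are needed.

For wave speeds $c_1,c_2$ put $q=c_2^{-2}-c_1^{-2}$. Let $O$ be the unbounded component of $\R^n\setminus\supp q$, and let
\[K=\R^n\setminus O,\qquad \Gamma=\partial K.\]
Thus $K$ is the support of $q$ with its holes filled, and $\Gamma\subset\supp q$ is its outer boundary. Let $\Sigma$ be the set of points of $\Gamma$ in every neighborhood of which $q$ takes both positive and negative values. If $c_1=c_2$, then $K$, $\Gamma$ and $\Sigma$ are empty. We write $\mathcal H^{n-1}$ for Hausdorff measure.

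\begin{definition}\label{nonosc}
Two wave speeds form a non-oscillating pair if they are $C^2$ in a neighborhood of $\Gamma$ and $\mathcal H^{n-1}(\Sigma)=0$.
\end{definition}

A point of $\Sigma$ is adjacent to all three of the regions $\{c_1>c_2\}$, $\{c_1<c_2\}$ and $O$. So the definition only forbids these three regions to have a common boundary of positive area. The difference $c_1-c_2$ may vanish to infinite order on $\Gamma$ and may change sign along $\Gamma$. No regularity of $\Gamma$ is required, and away from $\Gamma$ the speeds are merely measurable.

\begin{definition}\label{tame}
Fix an o-minimal structure on the real field (see \cite{DM}). A wave speed is tame if it is of class $C^2$ and is definable in this structure.
\end{definition}

The reader may take the structure $\R_{\rm an,exp}$ of \cite{DMM}. Its definable functions include everything obtained in finitely many steps from polynomials, $\exp$, $\log$ and restrictions of real analytic functions to compact boxes, by algebraic operations, composition and definition by cases. In particular the speeds \eqref{bumps} are tame. Our main result is the following.

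\begin{theorem}\label{mainTheorem}
Let $n$ be even, let $c_1,c_2$ be a non-oscillating pair of wave speeds, and let $f_1,f_2$ be sources with $f_1\geq0$, $f_1\not\equiv0$. If
\begin{equation}\label{sameData}
\Lambda_{f_1,c_1}=\Lambda_{f_2,c_2}\quad\text{on }\partial\Omega\times\R_+,
\end{equation}
then $c_1=c_2$ and $f_1=f_2$. In particular, this holds for any two tame wave speeds.
\end{theorem}

The speeds may be far from constant, and may have caustics and trapped rays. Nothing is assumed about the location or the singularities of the sources, or about the decay of the waves. In \cite{KU} the sources may change sign, but the speeds are ordered on each component of $\supp q$. Here an ordering is needed only near almost every point of $\Gamma$, and for tame speeds it is automatic.

In three dimensions we prove the same statement in two situations.

\begin{theorem}\label{threeD}
Theorem \ref{mainTheorem} remains true for $n=3$ under either of the following additional assumptions:
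\begin{itemize}
\item[(a)] $c_1\equiv1$;
\item[(b)] $f_1$ and $f_2$ are supported in a closed ball disjoint from $K$.
\end{itemize}
\end{theorem}

The method also shows that one incident plane wave determines a tame speed in $\R^3$ (Corollary \ref{fixedAngle}). We do not settle the full conjecture. Oscillating pairs, sign-changing sources, and the general case in odd dimensions are not covered; see Remark \ref{limits}.

The proof has two parts. In Section 2 we show that two different speeds forming a non-oscillating pair cannot admit positive solutions of $\Delta v=\kappa^2c_j^{-2}v$ which agree outside $K$ for arbitrarily large $\kappa$. The use of a large real Laplace parameter together with a sign condition comes from Ikehata's enclosure method \cite{I}. In our setting both media are unknown and the contrast has no fixed sign, and the main task is to find enough points of $\Gamma$ where its local sign can be detected. In Section 3 we construct such positive solutions from \eqref{sameData}. We use the integral equation of \cite{LU} and all orders of its low frequency expansion. In even dimensions the logarithmic terms of the expansion eliminate the unknown sources and preserve positivity. Section 4 recovers the source.

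\section{Uniqueness of the wave speed from positive solutions}
In this section $n\geq2$ is arbitrary. We write
\[a_j=c_j^{-2},\qquad P_j=-\Delta+\kappa^2a_j,\qquad \kappa>0,\]
and fix $\mu\in(0,1)$ with $\mu^2\leq a_j\leq\mu^{-2}$. Solutions of $P_jv=0$ belong to $W^{2,p}_{loc}$ for all $p<\infty$. We denote by $G_\kappa$ the decaying fundamental solution of $-\Delta+\kappa^2$. It is radial and positive, and $\kappa^{-1}\log G_\kappa(x)\to-|x|$ as $\kappa\to\infty$, locally uniformly in $x\neq0$. Our goal is the following theorem.

\begin{theorem}\label{positiveTheorem}
Let $c_1\neq c_2$ be wave speeds which are $C^2$ near $\Gamma$, and let $X\supset K$ be open and connected. Suppose that for a sequence $\kappa\to\infty$ there are functions $v_j=v_{j,\kappa}$ with
\begin{equation}\label{common}
P_jv_j=0\ \text{ and }\ v_j>0\ \text{ in } X\quad(j=1,2),\qquad v_1=v_2\ \text{ in } X\setminus K.
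\end{equation}
Then $\mathcal H^{n-1}(\Sigma)>0$.
\end{theorem}

We begin with two lemmas. The first replaces the orthogonality relation of \cite{KM} by an inequality in which both solutions belong to the same medium.

\begin{lemma}\label{inequalityLemma}
Let $v_1,v_2$ satisfy \eqref{common}. If $h>0$ and $P_2h=0$ in a neighborhood of $K$, then
\[\int_K(a_2-a_1)\,v_2\,h\,dx\leq0.\]
The same holds with the indices interchanged.
\end{lemma}
{\bf Proof.} The function $w=\log(v_1/v_2)$ vanishes outside $K$. Subtracting the equations $\Delta\log v_j+|\nabla\log v_j|^2=\kappa^2a_j$ gives
\[\Delta w+2\nabla\log v_2\cdot\nabla w+|\nabla w|^2=-\kappa^2q,\]
that is, $P_2(v_2w)=v_2(\kappa^2q+|\nabla w|^2)$. The integral of the left side against $h$ is zero. Hence $\kappa^2\int qv_2h=-\int|\nabla w|^2v_2h\leq0$. \hfill$\Box$\\

The second lemma is a form of the classical passage to the eikonal equation by a logarithmic transformation \cite{EI}. Part (ii) is proved by Agmon's method \cite{A}.

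\begin{lemma}\label{limitLemma}
Let $X$ be open and connected, and let $\mu^2\leq a\leq\mu^{-2}$. For a sequence $\kappa\to\infty$ let $v_\kappa>0$ solve $\Delta v_\kappa=\kappa^2av_\kappa$ in $X$. If $\psi_\kappa=\kappa^{-1}\log v_\kappa$ is bounded at one point, then a subsequence converges locally uniformly to a locally Lipschitz function $\phi$ with the following properties.
\begin{itemize}
\item[(i)] $|\nabla\phi|^2\leq a$ almost everywhere.
\item[(ii)] If $V\subset\subset X$ is open and $\theta$ is Lipschitz with $|\nabla\theta|^2\leq a$ almost everywhere in $V$, then
$\max_{\overline V}(\phi+\theta)=\max_{\partial V}(\phi+\theta)$.
\end{itemize}
\end{lemma}
{\bf Proof.} Harnack's inequality on balls of radius $1/\kappa$ gives
\[|\psi_\kappa(x)-\psi_\kappa(y)|\leq C(|x-y|+\kappa^{-1})\]
on any closed ball contained in $X$, for large $\kappa$. The convergence follows from the Arzel\`a--Ascoli theorem. Since $|\nabla\psi_\kappa|^2=a-\kappa^{-1}\Delta\psi_\kappa$, we have $\int\chi|\nabla\psi_\kappa|^2\to\int\chi a$ for every $0\leq\chi\in C_c^\infty(X)$. Weak lower semicontinuity gives (i).

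To prove (ii), let $0<\lambda<1$ and $V_\delta=\{x\in V:\dist(x,\partial V)>\delta\}$. Take $\chi\in C_c^\infty(V)$ equal to $1$ on $V_\delta$, and put $\zeta=\chi e^{\kappa\lambda\theta}$. Testing the equation with $\zeta^2v_\kappa$ yields
\[\int|\nabla(\zeta v_\kappa)|^2+\kappa^2\int a\zeta^2v_\kappa^2=\int|\nabla\zeta|^2v_\kappa^2 .\]
Consequently, for $\kappa\geq1$,
\[(1-\lambda^2)\mu^2\int_{V_\delta}e^{2\kappa(\psi_\kappa+\lambda\theta)}\leq C_\delta\int_{V\setminus V_\delta}e^{2\kappa(\psi_\kappa+\lambda\theta)}.\]
Taking logarithms, dividing by $2\kappa$ and passing to the limit, we get $\sup_{V_\delta}(\phi+\lambda\theta)\leq\sup_{V\setminus V_\delta}(\phi+\lambda\theta)$. Now let $\delta\to0$ and then $\lambda\to1$. \hfill$\Box$\\

Assume the hypotheses of Theorem \ref{positiveTheorem}. Normalize $v_1=v_2=1$ at a point of $X\setminus K$, and pass to a subsequence along which $\kappa^{-1}\log v_j\to\phi_j$ for $j=1,2$. Then $\phi_1=\phi_2$ on $X\cap\overline O$. Let
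\[M=\max_\Gamma\phi_1=\max_\Gamma\phi_2.\]
Lemma \ref{limitLemma}(ii), applied in the interior of $K$ with $\theta=\mu\dist(\cdot,\Gamma)$, gives
\begin{equation}\label{top}
\phi_j(x)\leq M-\mu\dist(x,\Gamma),\qquad x\in K.
\end{equation}

Choose $\rho>0$ so that $W=\{x:\dist(x,\Gamma)<\rho\}$ satisfies $\overline W\subset X$ and both $a_j$ are $C^2$ near $\overline W$. Using a cutoff, extend $a_j|_W$ to a function $\tilde a_j\in C^2(\R^n)$ which has values in $[\mu^2,\mu^{-2}]$ and equals $1$ outside a compact set. Let $g_j=\tilde a_j\,dx^2$, and let $d_j$ be the corresponding distance.

In the rest of the section, $C$ and the constants in $\mathcal O(\cdot)$ depend only on $n$, $\mu$ and the $C^2$ norms of the $\tilde a_j$. We fix $\epsilon>0$, small in terms of these quantities and of $\rho$. By \eqref{top}, a point of $K$ at which $\phi_j>M-\epsilon$ is within $\epsilon/\mu$ of $\Gamma$. Hence curves of length at most $C\epsilon$ which pass within $C\epsilon$ of such a point lie in $W$.

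Since $a_j$ is continuous in $W$, Lemma \ref{limitLemma}(i) and mollification show that
\begin{equation}\label{lip}
\phi_j(y)-\phi_j(x)\leq \text{the $g_j$-length of any curve in $W$ from $x$ to $y$.}
\end{equation}
A curve $\gamma$ in $W$, parametrized by $g_j$-arclength, will be called a \emph{$j$-ray} if $\phi_j(\gamma(t))-t$ is constant. By \eqref{lip} a $j$-ray is locally minimizing, so it is a geodesic of $g_j$. The geodesic equation has $C^1$ coefficients, so geodesics are determined by their initial data and depend on them in a Lipschitz way. Rays have two further properties.
\begin{itemize}
\item[(R1)] A $j$-ray of length $r_0=\mu\rho/4$ starts at every point $x$ with $\dist(x,\Gamma)<\rho/2$. Indeed, apply Lemma \ref{limitLemma}(ii) in the $d_j$-ball of radius $r_0$ about $x$, with $\theta=-d_j(x,\cdot)$. This gives a point $y$ with $d_j(x,y)=r_0$ and $\phi_j(y)\geq\phi_j(x)+r_0$. By \eqref{lip}, a minimizing geodesic from $x$ to $y$ is a $j$-ray.
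\item[(R2)] If a $j$-ray of positive length ends at $x$, then every $j$-ray starting at $x$ is its geodesic continuation. Indeed, the two together form a $j$-ray.
\end{itemize}

We say that $x_0\in\Gamma$ is \emph{lit} if $\phi_1(x_0)>M-\epsilon$ and, for both $j=1$ and $j=2$, no $j$-ray starting at $x_0$ meets $K$ again. Note that by \eqref{top} such a ray could meet $K$ only before time $\epsilon$.

\begin{lemma}\label{litLemma}
Every lit point belongs to $\Sigma$.
\end{lemma}
{\bf Proof.} Suppose that $x_0$ is lit and $x_0\notin\Sigma$. Interchanging the indices if necessary, we have $q\geq0$ in an open ball $U\subset W$ centered at $x_0$. Put $\theta_y=\min\{d_2(y,\cdot),\epsilon\}$. We claim that
\[\phi_2(x)-\theta_{x_0}(x)<\phi_2(x_0),\qquad x\in K\setminus\{x_0\}.\]
If $d_2(x_0,x)\geq\epsilon$, this follows from \eqref{top}. If $d_2(x_0,x)<\epsilon$ and the inequality failed, a minimizing geodesic from $x_0$ to $x$ would be a $2$-ray, which is excluded. By compactness there is $\delta>0$ with
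\begin{equation}\label{gap}
\phi_2-\theta_{x_0}\leq\phi_2(x_0)-\delta\quad\text{on }K\setminus U.
\end{equation}

Let $r>0$ be small, and take $y\in O$ with $|y-x_0|<r$. Let $h_\kappa$ be the Green function of $P_2$ in $\R^n$ with pole $y$. By the comparison principle,
\[G_{\kappa/\mu}(x-y)\leq h_\kappa(x)\leq G_{\mu\kappa}(x-y).\]
By Lemma \ref{limitLemma}, along a further subsequence $\kappa^{-1}\log h_\kappa\to\beta$ locally uniformly in $\R^n\setminus\{y\}$, where
\[-\mu^{-1}|x-y|\leq\beta(x)\leq-\mu|x-y|.\]
The function $\theta_y$ is constant outside a compact subset of $W$, so $|\nabla\theta_y|^2\leq a_2$ almost everywhere. Apply Lemma \ref{limitLemma}(ii) to $\beta+\theta_y$ in an annulus centered at $y$, and let its radii tend to $0$ and $\infty$. We obtain
\begin{equation}\label{betaBound}
\beta\leq-\theta_y\leq-\theta_{x_0}+r/\mu.
\end{equation}

Since $q\geq0$ in $U$, Lemma \ref{inequalityLemma} gives
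\[\int_{K\cap B(x_0,r)}q\,v_2h_\kappa\,dx\leq\int_{K\setminus U}|q|\,v_2h_\kappa\,dx.\]
We have $\int_{B(x_0,r)}q>0$, because $x_0\in\supp q$. Hence the left side is at least $\exp\big(\kappa(\phi_2(x_0)-Cr+o(1))\big)$ as $\kappa\to\infty$. By \eqref{gap} and \eqref{betaBound}, the right side is at most $\exp\big(\kappa(\phi_2(x_0)-\delta+Cr+o(1))\big)$. Since $\delta$ does not depend on $r$, this is a contradiction for small $r$. \hfill$\Box$\\

It remains to show that there are many lit points. The difficulty is that a point where a $1$-ray leaves $K$ could also be the starting point of a $2$-ray running through $K$. We exclude this by considering rays that are nearly the longest of their kind.

We shall use the following expansion. For a curve $\gamma$ on $[t_0,t_1]$ let $E_j(\gamma)=\frac12\int\tilde a_j(\gamma)|\dot\gamma|^2dt$. The $g_j$-length of $\gamma$ is at most $E_j(\gamma)+\frac12(t_1-t_0)$. If $\gamma$ is a unit speed geodesic of $g_j$ and $|\dot\xi|\leq 2/\mu$, then Taylor's formula and the geodesic equation give
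\begin{align}
E_j(\gamma+\xi)={}&\frac{t_1-t_0}{2}+\Big[\tilde a_j(\gamma)\,\dot\gamma\cdot\xi\Big]_{t_0}^{t_1}+\frac12\int_{t_0}^{t_1}\tilde a_j(\gamma)|\dot\xi|^2dt\nonumber\\
&+\mathcal O\Big(\int_{t_0}^{t_1}\big(|\xi|^2+|\xi||\dot\xi|\big)dt\Big).\label{variation}
\end{align}

\begin{proposition}\label{manyLit}
The set of lit points is not $\mathcal H^{n-1}$-null.
\end{proposition}
{\bf Proof.} \emph{Step 1. A family of long rays.} The set $Q=\{x\in W:q(x)\neq0\}$ is open, $Q\subset K$, and $\Gamma\subset\overline Q$. Let $\tau$ be the supremum of the lengths of all $j$-rays, $j=1,2$, which start at a point where $\phi_j>M-\epsilon$ and end in $Q$. By \eqref{top}, $\tau\leq\epsilon$. Also $\tau>0$, as we see by applying (R1) at a point of $Q$ close to a maximum point of $\phi_1|_\Gamma$. Put $T=\tau/2$.

Take such a ray of length greater than $T$. After relabeling, it is a $1$-ray. Let $p$ be a point on it shortly after its initial point. By (R2) there is only one $1$-ray $\gamma_p$ of length $r_0$ starting at $p$. It satisfies $\gamma_p(t_*)\in Q$ for some $t_*\in(T,\epsilon)$.

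For each $x$ near $p$ choose a $1$-ray $\gamma_x:[0,r_0]\to W$ starting at $x$. Every subsequential limit of $\gamma_x$ as $x\to p$ is a $1$-ray starting at $p$, so $\gamma_x\to\gamma_p$. Hence $p$ has an open neighborhood $N$ such that
\[\phi_1(x)>M-\epsilon\quad\text{and}\quad\gamma_x(t_*)\in Q,\qquad x\in N.\]
Let $t(x)$ be the last time at which $\gamma_x$ is in $K$. Then $T<t(x)<\epsilon$. Define
\[L=\{\gamma_x(t(x)):x\in N\}\subset\Gamma.\]
After a shift of the parameter, through each $x_0\in L$ there passes a $1$-ray
\[\gamma:[-T,\epsilon]\to W,\qquad\gamma(0)=x_0,\qquad\gamma(t)\in O\ \text{ for }0<t\leq\epsilon.\]

\emph{Step 2. Every $x_0\in L$ is lit.} Clearly $\phi_1(x_0)>M-\epsilon$. By (R2) every $1$-ray starting at $x_0$ follows $\gamma$, so it does not meet $K$ again. Since $a_1=a_2$ and $\phi_1=\phi_2$ on $W\cap\overline O$, the curve $\gamma|_{[0,\epsilon]}$ is also a $2$-ray.

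Let $\sigma$ be any $2$-ray starting at $x_0$. Shortening it, or prolonging it by (R1), we may assume that it is defined on $[0,\epsilon]$. Put $\eta=\sigma-\gamma$ and $\alpha=|\dot\eta(0)|$. It suffices to show that $\alpha=0$. Both curves are geodesics of $g_2$, so Gronwall's inequality gives
\begin{equation}\label{gronwall}
|\eta(t)|\leq C\alpha t,\qquad|\dot\eta(t)-\dot\eta(0)|\leq C\alpha t,\qquad 0\leq t\leq\epsilon.
\end{equation}
We estimate $\phi_1(\sigma(T))$ in two ways.

First, $q$ and $\nabla q$ vanish at $\gamma(t)$ for $t>0$. Therefore $|q(\sigma(t))|\leq C\alpha^2t^2$. Moreover $q(\sigma(t))=0$ for $t>2T$, by the definition of $\tau$. So the $g_1$-length of $\sigma|_{[T,\epsilon]}$ is at most $\epsilon-T+C\alpha^2T^3$. Now $\phi_2(\sigma(\epsilon))=\phi_1(x_0)+\epsilon>M$. Thus $\sigma(\epsilon)\notin K$, and $\phi_1=\phi_2$ at this point. By \eqref{lip},
\begin{equation}\label{lower}
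\phi_1(\sigma(T))\geq\phi_1(x_0)+T-C\alpha^2T^3.
\end{equation}

Second, let $a_0=a_1(x_0)=a_2(x_0)$. Apply \eqref{variation} on $[0,T]$ with $j=2$ and $\xi=\eta$. Since $E_2(\sigma|_{[0,T]})=T/2$ and $a_1=a_2$ at $\gamma(T)$, it follows from \eqref{gronwall} that
\[a_1(\gamma(T))\,\dot\gamma(T)\cdot\eta(T)=-\tfrac12a_0\alpha^2T+\mathcal O(\alpha^2T^2).\]
Next apply \eqref{variation} on $[-T,T]$ with $j=1$ and $\xi(t)=\frac{t+T}{2T}\,\eta(T)$. Here $|\dot\xi|=\frac\alpha2+\mathcal O(\alpha T)$, and so
\[E_1(\gamma+\xi)=T-\tfrac12a_0\alpha^2T+\tfrac14a_0\alpha^2T+\mathcal O(\alpha^2T^2).\]
The curve $\gamma+\xi$ joins $\gamma(-T)$ to $\sigma(T)$, and its $g_1$-length is at most $E_1(\gamma+\xi)+T$. Since $\phi_1(\gamma(-T))=\phi_1(x_0)-T$, \eqref{lip} gives
\begin{equation}\label{upper}
\phi_1(\sigma(T))\leq\phi_1(x_0)+T-\tfrac14a_0\alpha^2T+C\alpha^2T^2.
\end{equation}
Together \eqref{lower} and \eqref{upper} yield $\mu^2\alpha^2\leq CT\alpha^2\leq C\epsilon\alpha^2$. As $\epsilon$ is small, $\alpha=0$.

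\emph{Step 3. $L$ is not null.} For $x_0\in L$ let $\omega(x_0)=\dot\gamma(0)$, which is well defined by (R2). We show that $\omega$ is Lipschitz on $L$, by an argument familiar from Monge's transport problem \cite{FM}. Let $|z-x_0|\leq T$. Apply \eqref{variation} and \eqref{lip} with $j=1$ and $\xi(t)=(1-|t|/T)(z-x_0)$, once on $[-T,0]$ and once on $[0,T]$. This gives an upper and a lower bound for $\phi_1(z)$, namely
\[\big|\phi_1(z)-\phi_1(x_0)-a_1(x_0)\,\omega(x_0)\cdot(z-x_0)\big|\leq\frac CT\,|z-x_0|^2.\]
Suppose that $x_0,x_0'\in L$ and $r=|x_0-x_0'|\leq T/2$. The affine functions approximating $\phi_1$ at these two points differ by at most $5Cr^2/T$ on $B(x_0,r)$. So their gradients differ by at most $5Cr/T$. Since $\omega$ is bounded, it follows that $a_1\omega$, and hence $\omega$, is Lipschitz on $L$.

Let $\Phi(x_0,t)$ be the position at time $-t$ of the $g_1$-geodesic with initial data $(x_0,\omega(x_0))$. Then $\Phi$ is Lipschitz on $L\times[0,\epsilon]$, and its image contains the open set $N$. If $L$ were $\mathcal H^{n-1}$-null, then $L\times[0,\epsilon]$ and its image would be $\mathcal H^n$-null. This is impossible. \hfill$\Box$\\ \\
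{\bf Proof of Theorem \ref{positiveTheorem}.} By Lemma \ref{litLemma} and Proposition \ref{manyLit}, the closed set $\Sigma$ contains a set which is not $\mathcal H^{n-1}$-null. \hfill$\Box$

\begin{lemma}\label{tameLemma}
Any two tame wave speeds form a non-oscillating pair.
\end{lemma}
{\bf Proof.} The sets $\{q>0\}$, $\{q<0\}$ and the interior of $\{q=0\}$ are disjoint, open and definable. Each point of $\Sigma$ lies in the closure of all three. By the stratification theorem \cite[Section 4]{DM}, there is a finite partition of $\R^n$ into connected $C^1$ submanifolds with the following two properties. Each of the three sets is a union of strata, and for every stratum $Y$ the set $\overline Y\setminus Y$ is a union of strata of lower dimension.

An open stratum does not meet $\Sigma$. A point of an $(n-1)$-dimensional stratum $Y$ has a neighborhood $V$ such that $V\setminus Y$ has two components, each contained in one open stratum. Such a point is in the closure of at most two of the three sets. Thus $\Sigma$ is contained in finitely many submanifolds of dimension at most $n-2$. \hfill$\Box$

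\section{Uniqueness of the wave speed from the boundary measurement}
In this section we derive \eqref{common} from \eqref{sameData}. We shall use the unique continuation principle \cite[Theorem 17.2.6]{H}: a solution of $\Delta v=mv$, $m\in L^\infty$, in a connected open set is zero if it vanishes on a nonempty open subset.

The operator $A_j=-c_j^2\Delta$, with domain $H^2(\R^n)$, is self-adjoint and nonnegative in $L^2(\R^n,a_jdx)$. The solution of \eqref{waveEq} is $u_j=\cos(t\sqrt{A_j})f_j$. The Laplace transform of $\int_0^tu_j\,dt'$ at $\kappa>0$ is
\[z_j=(A_j+\kappa^2)^{-1}f_j,\qquad\text{so that}\qquad P_jz_j=a_jf_j.\]
Assume \eqref{sameData}. Then $z_1-z_2\in H^2(\R^n)$ vanishes on $\partial\Omega$ and is annihilated by $-\Delta+\kappa^2$ outside $\overline\Omega$. Hence
\begin{equation}\label{exterior}
z_1=z_2\quad\text{in }\R^n\setminus\overline\Omega,\qquad\text{for all }\kappa>0.
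\end{equation}
If $f_1\geq0$ and $f_1\not\equiv0$, then $z_1\geq G_{\kappa/\mu}*(a_1f_1)>0$.

Fix an open ball $B\supset\overline\Omega$ and put $b_j=a_j-1$. We regard convolution with $G_\kappa$ as a compact operator on $L^2(B)$. Then
\begin{equation}\label{LS}
(I+\kappa^2G_\kappa b_j)z_j=G_\kappa(a_jf_j)\quad\text{in }B.
\end{equation}

\begin{lemma}\label{totalField}
For $\kappa>0$ the operator $I+\kappa^2G_\kappa b_j$ is invertible on $L^2(B)$. If $H>0$ solves $\Delta H=\kappa^2H$ in $\R^n$, then $v=(I+\kappa^2G_\kappa b_j)^{-1}H$ extends to a positive solution of $P_jv=0$ in $\R^n$.
\end{lemma}
{\bf Proof.} An element $v$ of the kernel extends, by the formula $v=-\kappa^2G_\kappa*(b_jv)$, to a solution of $P_jv=0$ in $H^2(\R^n)$. So $v=0$, and the Fredholm alternative gives the first statement. For the second, extend $v$ by $v=H-\kappa^2G_\kappa*(b_jv)$. Then $P_jv=0$ and $\liminf_{|x|\to\infty}v\geq0$. By the maximum principle $v\geq0$. Since $v\not\equiv0$, Harnack's inequality gives $v>0$. \hfill$\Box$\\

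Now let $n$ be even, $\nu=n/2-1$ and $s=\kappa^2$. We have $G_\kappa(x)=(2\pi)^{-n/2}(\kappa/|x|)^\nu K_\nu(\kappa|x|)$, where $K_\nu$ is the modified Bessel function. Its series for integer $\nu$ gives the classical decomposition
\begin{equation}\label{logTerm}
G_\kappa=F_s+C_n\,s^\nu(\log\kappa)\,J_s,\qquad J_s(x)=\frac1{|S^{n-1}|}\int_{S^{n-1}}e^{\sqrt s\,\omega\cdot x}\,d\omega.
\end{equation}
Here $C_n\neq0$ is a real constant, and $F_s$ is a locally integrable kernel. Both $F_s$ and $J_s$ define compact operators on $L^2(B)$ which are entire in $s$. (See \cite{CH} for the role of this logarithm in scattering theory.) We treat $\log\kappa$ as an independent variable. For $s,\ell\in\C$ put
\[\mathcal G(s,\ell)=F_s+C_ns^\nu\ell J_s,\qquad Z_j(s,\ell)=\big(I+s\,\mathcal G(s,\ell)\,b_j\big)^{-1}\mathcal G(s,\ell)(a_jf_j),\]
whenever the inverse exists. By Lemma \ref{totalField}, $Z_j$ is defined and holomorphic near $(\kappa^2,\log\kappa)$ for every $\kappa>0$. By \eqref{LS}, $Z_j(\kappa^2,\log\kappa)=z_j$ in $B$.

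\begin{lemma}\label{freeLog}
Let $n$ be even and assume \eqref{sameData}. Then $Z_1(s,\ell)=Z_2(s,\ell)$ in $B\setminus\overline\Omega$ whenever both are defined.
\end{lemma}
{\bf Proof.} There is a constant $C$ such that, for $|s|\leq(C(1+|\ell|))^{-1}$, the inverses are given by Neumann series and $\|Z_j(s,\ell)\|\leq C(1+|\ell|)$. For such $s$,
\[(Z_2-Z_1)(s,\ell)\big|_{B\setminus\overline\Omega}=\sum_{m=0}^\infty p_m(\ell)s^m,\]
where each $p_m$ is a polynomial in $\ell$ with coefficients in $L^2(B\setminus\overline\Omega)$. Cauchy's estimates give $\|p_m(\ell)\|\leq2(C(1+|\ell|))^{m+1}$.

By \eqref{exterior}, the sum is zero when $s=e^{2\ell}$ and $\ell$ is large and negative. If $p_m$ were the first nonzero polynomial, we would get
\[\|p_m(\ell)\|\leq4e^{2\ell}(C(1+|\ell|))^{m+2}\to0\quad\text{as }\ell\to-\infty,\]
which is impossible. So for each fixed $\ell$ the assertion holds for small $s$. By the analytic Fredholm theorem, $Z_1(\cdot,\ell)$ and $Z_2(\cdot,\ell)$ are defined and holomorphic outside a discrete subset of $\C$. The assertion follows by analytic continuation in $s$. \hfill$\Box$

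\begin{proposition}\label{speedProp}
Under the hypotheses of Theorem \ref{mainTheorem}, or those of Theorem \ref{threeD}, we have $c_1=c_2$.
\end{proposition}
{\bf Proof.} By Theorem \ref{positiveTheorem}, it suffices to construct solutions of \eqref{common} for a sequence $\kappa\to\infty$.

\emph{Even dimensions.} Fix any $\kappa>0$, let $s=\kappa^2$, and define
\[v_j=\frac{1}{C_ns^\nu}\,\frac{\partial Z_j}{\partial\ell}(s,\log\kappa).\]
By Lemma \ref{freeLog}, $v_1=v_2$ in $B\setminus\overline\Omega$. Differentiating the equation $(I+s\mathcal Gb_j)Z_j=\mathcal G(a_jf_j)$ in $\ell$, we find
\[(I+\kappa^2G_\kappa b_j)v_j=H_j,\qquad\text{where}\quad H_j=J_s*m_j,\quad m_j=a_jf_j-sb_jz_j.\]
The function $m_j$ is supported in $\Omega$, $z_j=G_\kappa*m_j$, and $\Delta H_j=\kappa^2H_j$ in $\R^n$.

We claim that $H_j>0$. Given $x\in\R^n$, choose $R$ with $\overline\Omega\subset B(x,R)$. Consider the mean of $G_\kappa(\cdot-y)$ over the sphere $\partial B(x,R)$, as a function of $y\in B(x,R)$. It is a smooth solution of $\Delta w=\kappa^2w$, it is radial about $x$, and its value at $y=x$ is $G_\kappa(R)$. It therefore equals $G_\kappa(R)J_s(x-y)$. Integrating against $m_j(y)$ gives
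\[G_\kappa(R)\,H_j(x)=\frac1{|\partial B(x,R)|}\int_{\partial B(x,R)}z_j\,dS.\]
On this sphere $z_2=z_1>0$, which proves the claim.

By Lemma \ref{totalField}, each $v_j$ extends to a positive solution of $P_jv_j=0$ in $\R^n$. The two equations coincide in the connected set $O$, so $v_1=v_2$ in $O$ by unique continuation. Thus \eqref{common} holds with $X=\R^n$.

\emph{Dimension three, case (a).} Now $G_\kappa(x)=e^{-\kappa|x|}/(4\pi|x|)$ is entire in $\kappa$. By the analytic Fredholm theorem, the solution $z_j(\kappa)$ of \eqref{LS} extends meromorphically to $\C$. The extension solves $P_jz_j=a_jf_j$ in $B$, and $z_1=z_2$ in $B\setminus\overline\Omega$. For all $\kappa>0$ outside a discrete set, put $v_j=z_j(-\kappa)-z_j(\kappa)$. Then $P_jv_j=0$ in $B$, and $v_1=v_2$ in the connected set $B\setminus K$ by unique continuation. Since $c_1\equiv1$,
\[v_1(x)=\int\frac{\sinh(\kappa|x-y|)}{2\pi|x-y|}\,f_1(y)\,dy>0.\]
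Hence $v_2>0$ near $\partial B$, and so in all of $B$ by the maximum principle. Thus \eqref{common} holds with $X=B$.

\emph{Dimension three, case (b).} Let $S\subset O$ be the closed ball containing the supports of the sources. Take $X=\R^n\setminus S$ and $v_j=z_j$. By \eqref{exterior} and unique continuation, $z_2=z_1>0$ in the connected set $O\setminus S=X\setminus K$. The maximum principle in a neighborhood of $K$ gives $z_2>0$ on $K$. Again \eqref{common} holds. \hfill$\Box$

\begin{corollary}\label{fixedAngle}
Let $c_1,c_2$ be a non-oscillating pair of wave speeds in $\R^3$, for instance two tame speeds, and fix $\omega\in S^2$. Suppose that for all $k$ in an open interval of $\R_+$, the incident wave $e^{ik\omega\cdot x}$ has the same far field pattern for the two equations $\Delta v+k^2c_j^{-2}v=0$. Then $c_1=c_2$.
\end{corollary}
{\bf Proof.} The total fields are the values at $\kappa=-ik$ of the meromorphic functions
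\[v_j(\kappa)=(I+\kappa^2G_\kappa b_j)^{-1}e^{-\kappa\omega\cdot x}.\]
By Rellich's lemma and unique continuation, they agree in $B\setminus K$ for the given $k$. By analytic continuation they agree there for all $\kappa>0$. For these $\kappa$ they are positive, by Lemma \ref{totalField}. Now apply Theorem \ref{positiveTheorem}. \hfill$\Box$\\ \\
For earlier results on this fixed angle problem, concerning constant and nearly constant speeds, see \cite{MPS,ORS}.

\begin{remark}\label{limits}
For general pairs in $\R^3$, the functions $z_j(-\kappa)-z_j(\kappa)$ still solve the homogeneous equations and agree outside $K$. However, they involve the continuation of the resolvent across the spectrum, and we do not know how to control their sign when $c_1\not\equiv1$. This is the only step missing for Theorem \ref{mainTheorem} in dimension three. For even $n$, the proof shows that any counterexample to the conjecture of \cite{KM} with $C^2$ speeds and a nonzero nonnegative source must have $\mathcal H^{n-1}(\Sigma)>0$. Our argument does not rule out such pairs.
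\end{remark}

\section{Uniqueness of the source}
It remains to recover $f$ once the speed is known. For $n=3$, and under an admissibility assumption, the next proposition is the second main theorem of \cite{KM}. We give a short version of the compactness argument of that paper, which works in all dimensions and does not need the assumption.

\begin{proposition}\label{sourceProp}
Let $n\geq2$ and let $c$ be any wave speed. If $\Lambda_{f_1,c}=\Lambda_{f_2,c}$, then $f_1=f_2$.
\end{proposition}
{\bf Proof.} Let $A=-c^2\Delta$, and consider the closed subspace
\[\mathcal N=\{f\in L^2(\R^n,c^{-2}dx):\ (A+s)^{-1}f=0\ \text{ in }\R^n\setminus\overline\Omega\ \text{ for all }s>0\}.\]
By \eqref{exterior}, $f_1-f_2\in\mathcal N$. The resolvent identity shows that $\mathcal R=(A+1)^{-1}$ maps $\mathcal N$ into itself. On $\mathcal N$ this operator is self-adjoint and injective. It is also compact, because it maps $\mathcal N$ boundedly into the $H^2$ functions supported in $\overline\Omega$.

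If $\mathcal N\neq\{0\}$, then $\mathcal Re=\lambda e$ for some nonzero $e\in\mathcal N$ and some $\lambda\neq0$. The function $e$ has compact support and solves $-\Delta e=(\lambda^{-1}-1)c^{-2}e$ in $\R^n$. By unique continuation $e=0$, a contradiction. Hence $f_1=f_2$. \hfill$\Box$\\ \\
{\bf Proof of Theorems \ref{mainTheorem} and \ref{threeD}.} Proposition \ref{speedProp} gives $c_1=c_2$, and Proposition \ref{sourceProp} then gives $f_1=f_2$. The statement about tame speeds follows from Lemma \ref{tameLemma}. \hfill$\Box$

\end{document}
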